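\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\pi_\varepsilon}
\newcommand{\tA}{\tilde A}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
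\newtheorem{assu}{Assumption}
\newtheorem{remark}{Remark}

\title[Sharp modulation approximation for all times]{Modulation equation for the stochastic Swift--Hohenberg equation on the real line -- sharp error for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the cubic Swift--Hohenberg equation on the real line, at distance $\eps^2$ from its first instability and forced by space-time white noise. We prove that the relative error of the stochastic Ginzburg--Landau approximation in weighted supremum norms is asymptotic to $c_*\sqrt{\eps\log(1/\eps)}$, where $c_*^2=3(4+\log5)/(8\pi)$. The initial condition need not be a modulated wave. No coupling of the two equations achieves a smaller order, but an explicit Gaussian corrector reduces the error to $\eps^{1-\kappa}$.

We then remove the restriction to bounded intervals of the slow time. For every value of the bifurcation parameter, the two equations can be coupled so that the same asymptotics hold uniformly for all times. This also gives the exact order of the distance between their invariant measures.
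\end{abstract}

\maketitle

\section{Introduction}

Close to its first instability, the Swift--Hohenberg equation
\begin{equation}\label{e:SH0}
\partial_tu=-(1+\partial_x^2)^2u+\eps^2\nu u-u^3+\eps^{3/2}\xi,\qquad x\in\R,
\end{equation}
with space-time white noise $\xi$, produces a periodic pattern whose amplitude varies on the scales $T=\eps^2t$ and $X=\eps x$. Writing $u(t,x)=\eps U(T,X)$, one expects
\[
U\approx \pe A:=Ae^{iX/\eps}+c.c.,
\]
where $A$ solves the Ginzburg--Landau equation
\begin{equation}\label{e:GL}
\partial_TA=4\partial_X^2A+\nu A-3|A|^2A+\eta
\end{equation}
with a complex space-time white noise $\eta$. We ask how large the error $U-\pe A$ is, and for how long it stays small. Solutions are unbounded in space, so we use the supremum norm with weight $(1+X^2)^{-\gamma/2}$. Put
\[
r_\eps=\sqrt{\eps\log(1/\eps)},\qquad c_*=\Big(\frac{3(4+\log5)}{8\pi}\Big)^{1/2}.
\]
For every $\nu\in\R$ we prove the following.
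\begin{itemize}
\item \emph{Sharp error} - With the usual identification of the noises, the error on compact intervals of positive times is $(c_*+o(1))r_\eps$, for every $\gamma>0$. Up to $\cO(\eps^{1-\kappa})$ it is an explicit Gaussian field (Theorem~\ref{thm:sharp}). For modulated initial conditions the bound $\cO(r_\eps)$ holds from time zero (Theorem~\ref{thm:mod}).
\item \emph{Optimality} - No choice of the initial condition and of the white noise in~\eqref{e:GL} gives an error of smaller order (Theorem~\ref{thm:lower}).
\item \emph{All times} - For $\gamma>3/4$ there is a single solution $A$ of~\eqref{e:GL} for which the expected error on $[T,T+1]$ is $(c_*+o(1))r_\eps$, uniformly in $T\ge1$ (Theorem~\ref{thm:global}). The invariant measures are at Wasserstein distance of order exactly $r_\eps$ (Corollary~\ref{cor:inv}).
\end{itemize}

\subsection{Previous results}

Without noise, the validity of~\eqref{e:GL} goes back to Collet \& Eckmann~\cite{CoEc} and Kirrmann, Schneider \& Mielke~\cite{KSM}. With noise, Bl\"omker, Hairer \& Pavliotis~\cite{BHP} treated periodic domains of length $\cO(\eps^{-1})$. They obtained the relative error $\eps^{1/2-\kappa}$ in the supremum norm, on bounded time intervals and for the invariant measures, with constants that depend on the rescaled length. Logioti \& Schneider~\cite{LS} recently considered such domains in higher dimensions, with more regular noise.

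On the whole line, spatially constant noise was studied by Mohammed, Bl\"omker \& Klepel~\cite{MBK}. Our starting point is the work of Bianchi \& Bl\"omker~\cite{BB} on space-time white noise. Their approximation theorem concerns the linear equation, bounded intervals of slow time and modulated initial conditions. In the version of July 2015 it bounds the error by $\eps^{1/5}$ plus a deterministic term that is assumed to be small.

The closest result to ours is due to Bianchi, Bl\"omker \& Schneider~\cite{BBS}. They treat the cubic equation on bounded intervals of slow time, for initial conditions close to a modulated wave, and obtain the relative error $\eps^{1/2-\kappa}$ in a weighted $L^2$-space. They point out that the lack of a priori bounds for~\eqref{e:SH0} keeps them from stronger norms. We know of no earlier lower bound for the error, and of no earlier result on the line for unbounded times or for invariant measures.

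\begin{remark}
The version of~\cite{BB} just mentioned states the rate $\eps^{1-\kappa}$ for the difference of the stochastic convolutions. The estimates behind it concern squared norms and yield $\eps^{1/2-\kappa}$. Lemma~\ref{lem:sup} shows that the exponent $1/2$ cannot be raised.
\end{remark}

\subsection{Bounded vs unbounded times}

The usual method inserts $\pe A$ into~\eqref{e:SH0} and applies Gronwall's lemma, which costs a factor $e^{CT}$. We go in the opposite direction, in three steps.
\begin{itemize}
\item \emph{Residual} - From $U$ we extract an amplitude $\tA$ that solves~\eqref{e:GL} with $\eta$ replaced by $\eta+h$. The drift $h$ is adapted and of size $\eps\log(1/\eps)$ at all times, which is much smaller than $r_\eps$. A related gain over the exponent $1/2$ appears in numerical analysis, see for example~\cite{AGK}.
\item \emph{Change of measure} - By Girsanov's theorem, $\eta+h$ agrees with a true white noise on a large box with high probability. This device comes from the method of generalized couplings, see~\cite{KS}.
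\item \emph{Mixing} - When the agreement fails, or errors enter from outside the box, we use the mixing of~\eqref{e:GL} to bring $A$ back to $\tA$ in a time of order $\log(1/\eps)$.
\end{itemize}
For mixing we follow Holley \& Stroock~\cite{HS} and combine finite speed of propagation with a log-Sobolev inequality that is uniform in the volume. This strategy was carried out for one-dimensional lattice systems by Zegarlinski~\cite{Ze}, and for the scalar $\varphi^4_2$ model by Bauerschmidt, Dagallier \& Weber~\cite{BD,BDW}. The correlation inequality used in~\cite{BD} is one for scalar fields, so we give a direct proof of the log-Sobolev inequality for~\eqref{e:GL}.

\subsection{Structure of the paper}

Section~\ref{sec:SC} fixes the notation and introduces the kernels and the Gaussian corrector. Section~\ref{sec:tools} contains general estimates, including pointwise a priori bounds for~\eqref{e:SH0}. In Section~\ref{sec:main} we state the main results and reduce them to three groups of technical estimates. These concern the residual (Section~\ref{sec:res}), Gaussian suprema (Section~\ref{sec:gauss}) and mixing (Section~\ref{sec:mix}).

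\section{Stochastic convolution}\label{sec:SC}

\subsection{Notation and definitions}

Throughout, $\eps>0$ is small, $\Lambda=\log(1/\eps)$ and $e_m(X)=e^{imX/\eps}$. The numbers $\nu\in\R$, $\gamma>0$, $\kappa>0$ and $0<T_1<T_0$ are arbitrary but fixed. Constants may depend on them and on the constants in the assumptions, but not on $\eps$, $T$ or $X$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a random variable or field, $f=\cO(r)$ means that $\|f\|_p\le C_pr$ for every $p<\infty$, uniformly in the arguments of $f$. For a time interval $I$ we set
\[
\|f\|_{\gamma,I}=\sup_{T\in I}\|f(T)\|_{C^0_\gamma},\qquad \|f\|_{C^0_\gamma}=\sup_{X\in\R}(1+X^2)^{-\gamma/2}|f(X)|.
\]
The weight is taken in the slow variable, which gives a stronger norm than the same weight in $x$.

In the slow variables~\eqref{e:SH0} becomes
\begin{equation}\label{e:SH}
\partial_TU=\cL_\eps U+\nu U-U^3+\xi,\qquad \cL_\eps=-\eps^{-2}(1+\eps^2\partial_X^2)^2,
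\end{equation}
where $\xi$ is again a space-time white noise. Put
\begin{align*}
S_\eps(T)&=e^{T(\cL_\eps-1)},& F(U)&=(\nu+1)U-U^3,\\
S(T)&=e^{T(4\partial_X^2-1)},& F_0(A)&=(\nu+1)A-3|A|^2A .
\end{align*}
With the stochastic convolutions $Z_\eps$ and $Z$ defined below, the mild formulations are
\begin{equation}\label{e:mild}
\begin{split}
U(T)&=S_\eps(T)U_0+\int_0^TS_\eps(T-s)F(U(s))\d s+Z_\eps(T),\\
A(T)&=S(T)A_0+\int_0^TS(T-s)F_0(A(s))\d s+Z(T).
\end{split}
\end{equation}
Initial conditions may be random and may depend on $\eps$. They are continuous, of at most polynomial growth, and independent of the noise. Solutions are continuous and of at most polynomial growth, locally uniformly in time. For existence and uniqueness in weighted energy spaces see~\cite{BBS}. The bootstrap in the proof of Lemma~\ref{lem:apriori} is pathwise and places those solutions in the present class.

\subsection{Semigroups and Green's functions}

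Let $G_\eps(T,\cdot)$ and $g(T,\cdot)$ be the kernels of $e^{T\cL_\eps}$ and $e^{4T\partial_X^2}$, and let $\tilde G=G_\eps-2\cos(X/\eps)g$. Bounds of the following kind appear in~\cite{CoEc,MBK}.

\begin{lemma}\label{lem:kernel}
Let $\lambda=\max\{T^{1/2},(\eps^2T)^{1/4}\}$. Then
\[
|G_\eps|+T|\partial_TG_\eps|+\min\{\eps,\lambda\}|\partial_XG_\eps|\le C\lambda^{-1}e^{-|X|/\lambda}.
\]
For $T\ge\eps^2$ we also have $|\tilde G|\le C\eps T^{-1}e^{-|X|/\sqrt T}$.
\end{lemma}

\begin{proof}
By scaling and symmetry it suffices to consider
\[
G_1(t,x)=\frac1{2\pi}\int_\R e^{-t(1-k^2)^2}e^{ikx}\d k,\qquad x\ge0 .
\]
For $t\le1$ move the contour to $k=t^{-1/4}(q+i)$, $q\in\R$. There $\Re t(1-k^2)^2\ge q^4/2-C$, and the first bound follows.

For $t\ge1$ put $s=t^{-1/2}$ and move the contour to $\operatorname{Im}k=s$. The halves $\Re k>0$ and $\Re k<0$ give complex conjugate contributions. On the first half write $k=1+sz$ with $z=q+i$. Its contribution is
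\[
\frac{s\,e^{ix}}{2\pi}\int_{-1/s}^\infty e^{-\Psi}e^{isxz}\d q,\qquad \Psi=z^2(2+sz)^2,\qquad |e^{isxz}|=e^{-sx}.
\]
With $y=1+sq\ge0$, considering $|q|\ge4$ and $|q|\le4$ separately, we find
\[
\Re\Psi=(q(1+y)-s)^2-4y^2\ge q^2/4-C .
\]
This gives the first bound, since derivatives only add polynomial factors in $q$. It also gives $|e^{-\Psi}-e^{-4z^2}|\le Cs(1+q^4)e^{-q^2/4}$. Replacing $\Psi$ by $4z^2$ and extending the integral to $\R$ therefore costs at most $Cs^2e^{-sx}$, and produces $e^{ix}g(t,x)$.
\end{proof}

In particular, for a real-valued $f=\cO(1)$,
\begin{equation}\label{e:exch}
S_\eps(T)f-\pe S(T)(e_{-1}f)=e^{-T}\tilde G(T)*f=\cO\big(e^{-T}\min\{1,\eps T^{-1/2}\}\big).
\end{equation}

\subsection{The noises and the corrector}

Let $\eta=\partial_T\mathcal W$ for a complex standard cylindrical Wiener process $\mathcal W$. As in~\cite{BB} we realise the noise in~\eqref{e:SH} as
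\begin{equation}\label{e:noise}
\xi=P^+(e_1\eta)+c.c.,
\end{equation}
where $P^+$ projects onto positive wave-numbers. This is a real white noise, because $2\|P^+f\|_{L^2}^2=\|f\|_{L^2}^2$ for real $f$.

For a real multiplier $m(t,k)$ put $\cI[m](T)=\int_0^Tm(T-s,-i\partial_X)\d\mathcal W(s)$. This Gaussian field is circularly symmetric and stationary in $X$, and for $u\ge0$
\begin{equation}\label{e:cov}
\E\,\cI[m](T+u,X)\overline{\cI[m](T,X')}=\frac1{2\pi}\int_\R\int_0^Tm(t+u,k)m(t,k)\d t\;e^{ik(X-X')}\d k .
\end{equation}
We call $\int_0^Tm^2\d t$ its spectral density. With $\alpha=1+k^2(2+\eps k)^2$ and $\alpha_0=1+4k^2$, the stochastic convolutions in~\eqref{e:mild} are
\[
Z_\eps=\pe\cI[\mathbf 1_{\{k>-1/\eps\}}e^{-t\alpha}],\qquad Z=\cI[e^{-t\alpha_0}].
\]
The \emph{corrector} is
\[
Y=Z_\eps-\pe Z=\pe\cI[m_\eps],\qquad m_\eps=\mathbf 1_{\{k>-1/\eps\}}e^{-t\alpha}-e^{-t\alpha_0}.
\]

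\begin{lemma}\label{lem:Z}
We have $\int_0^\infty m_\eps^2\d t\le C\min\{\eps^2,k^{-2}\}$, and thus $Y=\cO(\sqrt\eps)$. The fields $Z_\eps$ and $Z$ are $\cO(1)$. The increments of $Z$ and $Y$ between $(T,X)$ and $(T',X')$ are $\cO(|X-X'|^{1/2}+|T-T'|^{1/4})$.
\end{lemma}

\begin{proof}
For $k>-1/\eps$ we have $\alpha\ge1+k^2$ and
\begin{equation}\label{e:dens}
\int_0^\infty m_\eps^2\d t=\frac{(\alpha-\alpha_0)^2}{2\alpha\alpha_0(\alpha+\alpha_0)},\qquad \alpha-\alpha_0=\eps k^3(4+\eps k).
\end{equation}
This is at most $C\eps^2$ for $|k|<1/\eps$. The bound $Ck^{-2}$ follows from $|m_\eps|\le e^{-t(1+k^2)}$. By~\eqref{e:cov}, both terms of $\cI[m_\eps]$ have bounded variance, and their increments have variance at most
\[
C\int_\R\big(\min\{|X-X'|^2,k^{-2}\}+\min\{|T-T'|,k^{-2}\}\big)\d k\le C\big(|X-X'|+|T-T'|^{1/2}\big).
\]
The factor $e_1$ in $Y$ contributes $C\eps\min\{1,|X-X'|^2/\eps^2\}\le C|X-X'|$.
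\end{proof}

\section{General estimates}\label{sec:tools}

\subsection{From moments to uniform bounds}

\begin{lemma}\label{lem:chain}
Let $I$ be a bounded interval and $p\ge\max\{32,2/\gamma\}$. Let $f$ be a continuous random field on $I\times\R$ with $\|f(z)\|_p\le r$, and $\|f(z)-f(z')\|_p\le D|z-z'|^{1/8}$ for $|z-z'|\le1$, where $D\ge r$. Then
\[
\big\|\,\|f\|_{\gamma,I}\big\|_p\le Cr(D/r)^{16/p},
\]
where $C$ depends only on $\gamma$ and the length of $I$.
\end{lemma}

\begin{proof}
In a unit square take a dyadic grid of mesh $\delta\approx(r/D)^8$. The maximum of $|f|$ over the grid has norm at most $C\delta^{-2/p}r$. The finer dyadic levels add at most $C\sum_{2^{-n}\le\delta}2^{2n/p}D2^{-n/8}\le C\delta^{-2/p}r$. Now sum the $p$-th powers over the squares, using $\gamma p\ge2$.
\end{proof}

\begin{remark}\label{rem:chain}
Suppose that $f=\cO(r)$. By the derivative bounds for the heat kernel, $\int_0^TS(T-s)f(s)\d s$ is $\cO(r)$ with increments $\cO(r|z-z'|^{1/8})$. Its norm $\|\cdot\|_{\gamma,I}$ is therefore $\cO(r)$. The same holds for $S(T)f$ on $T\ge T_1$. If we replace $S$ by $S_\eps$ or by $\pe S$, the bound on the increments grows by at most a factor $C/\eps$, by Lemma~\ref{lem:kernel}. Taking $p$ large, we see that a sum of such terms with $r=1$ which is pointwise $\cO(\eps\Lambda)$ has norm $\cO(\eps^{1-\kappa})$. Finally, $\|Z\|_{\gamma,I}$ and $\|Z_\eps\|_{\gamma,I}$ are $\cO(1)$ by Lemma~\ref{lem:Z}. All these bounds are uniform in the position of $I$.
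\end{remark}

\subsection{A priori bounds}

The energy estimate below is of the type used in~\cite{MS,BBS}. We centre the weight at an arbitrary point and take moments, so that no weight is lost in the subsequent bootstrap.

\begin{lemma}\label{lem:apriori}
Every solution of~\eqref{e:SH} or~\eqref{e:GL} is $\cO(1)$ on $[T_1,\infty)\times\R$, with constants independent of the initial condition. If the initial condition is $\cO(1)$, then the solution is $\cO(1)$ on $[0,\infty)\times\R$.
\end{lemma}

\begin{proof}
We treat $U$, the proof for $A$ being the same. By restarting the equation, the first claim reduces to a bound at time $T_1$. To simplify the notation let $T_1=1$.

Put $v=U-Z_\eps$, $D=\eps^{-1}(1+\eps^2\partial_X^2)$ and $\rho=1/\cosh(X-X_0)$ with $X_0\in\R$ arbitrary. We have
\begin{align*}
\int\rho\,v\cL_\eps v&=-\int\rho(Dv)^2-\int Dv\,(2\eps\rho'v'+\eps\rho''v),\\
\eps^2\int\rho\,(v')^2&=\int\rho v^2-\eps\int\rho\,vDv+\frac{\eps^2}2\int\rho''v^2 .
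\end{align*}
Since $|\rho'|+|\rho''|\le C\rho$, Young's inequality gives
\begin{equation}\label{e:form}
\int\rho\,v\cL_\eps v\le C\int\rho v^2 .
\end{equation}
Now $\partial_Tv=\cL_\eps v+\nu v+(\nu+1)Z_\eps-(v+Z_\eps)^3$. We test with $\rho v$, which is justified by mollifying in space. For $y=\int\rho v^2$ we obtain
\[
y'+\int\rho v^4\le C\Xi\quad\text{on }[0,1],\qquad \Xi=\sup_{T\le1}\int\rho(1+Z_\eps^4)=\cO(1).
\]
As $y^2\le\pi\int\rho v^4$, it follows that $y(T)\le C(T^{-1}+\Xi^{1/2})$ and $\int_{1/4}^1\int\rho v^4\le C\Xi$.

Call a field bounded in $L^q(J)$ if its norms in $L^q(J\times[j,j+1])$ are $\cO(1)$ uniformly in $j\in\Z$. We have shown that $F(U)$ is bounded in $L^{4/3}([\frac14,1])$. By Lemma~\ref{lem:kernel}, the norm of $G_\eps$ in $L^q([0,1]\times[j,j+1])$ is at most $C_qe^{-|j|/2}$ for $q<3$. Consider
\[
v(T)=S_\eps(T-s)v(s)+\int_s^TS_\eps(T-s')F(U(s'))\d s'.
\]
For $s\ge\frac14$ and $T-s\ge\frac14$ the first term is $\cO(1)$, by the bound on $y$. Take $s=\frac14$ and apply Young's convolution inequality with $q=12/5$. This shows that $U$ is bounded in $L^6([\frac12,1])$, hence $F(U)$ in $L^2([\frac12,1])$. Taking $s=\frac12$ and $q=2$ now gives $U(1)=\cO(1)$.

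If $U_0=\cO(1)$, then $y(0)=\cO(1)$ and $S_\eps(T)U_0=\cO(1)$. Every step can then start at time $0$, and we obtain the bound for all $T\le1$.
\end{proof}

\subsection{Comparison of amplitudes}

\begin{lemma}\label{lem:comp}
Let $A$ and $A'$ solve~\eqref{e:GL} with forcing terms that differ by a continuous function $h$, and put $w=A-A'$.
\begin{enumerate}
\item If this holds on the whole line, $w$ and $h$ grow at most polynomially, and $w(0)=0$, then
\[
|w(T)|\le\int_0^Te^{\nu(T-s)}g(T-s)*|h(s)|\d s .
\]
\item Suppose that it holds in $(0,T)\times(-\ell,\ell)$ with $h=0$, and that $w$ is continuous up to the boundary. Put
\[
\beta(X)=\frac1{\sinh(\ell-X)}+\frac1{\sinh(\ell+X)},\qquad c_1=4+|\nu| .
\]
If $|w(0)|\le k\beta$ with $k\ge4$, then $|w(T)|\le ke^{c_1T}\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex numbers $a,b$ we have
\begin{equation}\label{e:mono}
\Re\big[(|a|^2a-|b|^2b)\overline{(a-b)}\big]\ge\tfrac14|a-b|^4 .
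\end{equation}
By Kato's inequality, $\partial_T|w|\le4\partial_X^2|w|+\nu|w|-\frac34|w|^3+|h|$ in distributions. This implies (1). The function $f=1/\sinh$ satisfies $f''=f+2f^3$, so $\beta''\le\beta+2\beta^3$. Since $\frac34k^2\ge8$, the function $ke^{c_1T}\beta$ is a supersolution when $h=0$. It is infinite at $\pm\ell$, and (2) follows from the maximum principle.
\end{proof}

\section{Main Results}\label{sec:main}

We consider two kinds of initial conditions. The first involves no regularity and no structure.

\begin{assu}\label{a:gen}
$U_0=\cO(1)$ and $A_0=e_{-1}U_0$.
\end{assu}

\begin{assu}\label{a:mod}
$U_0=\pe A_0+E$ with $\sup_X|E|\le C\sqrt\eps$, and for all $p\ge1$ and $X,X'\in\R$
\[
\|A_0(X)\|_p\le C\sqrt p,\qquad\|A_0(X)-A_0(X')\|_p\le C\sqrt p\,|X-X'|^{1/2}.
\]
\end{assu}

The conditions on $A_0$ in Assumption~\ref{a:mod} hold for the amplitudes in~\cite{BB}. These are sums of a function in $H^1_{\ell,u}$ and a stationary Gaussian field with spectral density at most $C\min\{1,k^{-2}\}$.

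Set $\vartheta=0$ under Assumption~\ref{a:gen} and $\vartheta=\sqrt\eps$ under Assumption~\ref{a:mod}. In Lemma~\ref{lem:res} we construct a solution $\tA$ of~\eqref{e:GL} with $\tA(0)=A_0$ and forcing $\eta+h$, where $h$ is adapted, such that for all times
\begin{equation}\label{e:dec}
U=\pe\tA+Y+\cE+R,\qquad h=\cO(\eps\Lambda+\vartheta),\qquad\|R\|_{\gamma,I}=\cO(\eps^{1-\kappa}+\vartheta).
\end{equation}
Here $I\subset[0,\infty)$ is any interval of fixed length, and
\[
\cE(T)=S_\eps(T)U_0-\pe S(T)A_0
\]
is the contribution of the initial conditions.

\subsection{Sharp approximation on bounded time intervals}

In the next two theorems the noises are related by~\eqref{e:noise}.

\begin{thm}[Approximation]\label{thm:sharp}
Let Assumption~\ref{a:gen} hold and let $I=[T_1,T_0]$. For all $\gamma,\kappa>0$,
\[
\|U-\pe A-Y\|_{\gamma,I}=\cO(\eps^{1-\kappa}).
\]
Moreover, in $L^p(\Omega)$ for every $p<\infty$,
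\[
\frac{\|U-\pe A\|_{\gamma,I}}{\sqrt{\eps\log(1/\eps)}}\longrightarrow c_*=\Big(\frac{3(4+\log5)}{8\pi}\Big)^{1/2}\qquad\text{as }\eps\to0 .
\]
\end{thm}

\begin{thm}[Modulated initial conditions]\label{thm:mod}
Under Assumption~\ref{a:mod} we have $\|U-\pe A\|_{\gamma,[0,T_0]}=\cO(r_\eps)$ for every $\gamma>0$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:mod}]
By Lemma~\ref{lem:comp}(1) and Minkowski's inequality, $w=A-\tA$ is $\cO(\eps\Lambda+\vartheta)$ on $[0,T_0]$. By Lemma~\ref{lem:apriori}, so is $F_0(A)-F_0(\tA)-h$. Since $w=\int_0^TS(T-s)[F_0(A)-F_0(\tA)-h]\d s$, Remark~\ref{rem:chain} and~\eqref{e:dec} give
\[
\|U-\pe A-Y-\cE\|_{\gamma,[0,T_0]}=\cO(\eps^{1-\kappa}+\vartheta).
\]
Both theorems now follow from Lemma~\ref{lem:init} for $\cE$ and Lemma~\ref{lem:sup} for $Y$.
\end{proof}

\begin{remark}
Both theorems remain true for the linear equations of~\cite{BB}. One deletes the cubic terms in the proofs, and obtains the a priori bound on $[0,T_0]$ from Gronwall's lemma.
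\end{remark}

\subsection{Optimality}

The rate $r_\eps$ is not caused by the choice~\eqref{e:noise}. On the scale of one wavelength, $\pe A$ is rougher than $U$.

\begin{thm}[Lower bound]\label{thm:lower}
There is a constant $c_0>0$ with the following property. Let $U$ and $A$ solve~\eqref{e:SH} and~\eqref{e:GL} on a common probability space, with arbitrary initial conditions and any joint law of the two white noises. Then
\[
\P\Big(\sup_{|X|\le1}|U(T,X)-\pe A(T,X)|\ge c_0r_\eps\Big)\to1\qquad\text{as }\eps\to0,
\]
uniformly in $T\ge T_1$, in the initial conditions and in the joint law.
\end{thm}

\begin{proof}
Restart both equations at time $T-T_1/2$, where the solutions are $\cO(1)$ by Lemma~\ref{lem:apriori}. By~\eqref{e:mild} and~\eqref{e:exch},
\[
U(T)=Z_\eps+\pe b+\cO(\eps),\qquad A(T)=Z+b_1 .
\]
Here $Z_\eps$ and $Z$ are the stochastic convolutions of the respective noises over a time $T_1/2$, and $b$, $b_1$ and their spatial derivatives are $\cO(1)$. For $\delta>0$ consider
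\begin{equation}\label{e:diff}
D_\delta f(X)=f(X+\delta\eps)-2\cos(\delta)f(X)+f(X-\delta\eps).
\end{equation}
As $D_\delta e_{\pm1}=0$, we have $D_\delta(U-\pe A)=D_\delta Z_\eps-D_\delta\pe Z+\cO(\eps)$. Take $\delta$, $c_0$ and the grid from Lemma~\ref{lem:rough}. The grid has at most $\eps^{-1}$ points, so the maximum of the remainder over it is $\cO(\eps^{3/4})$. With probability tending to one, the maximum of $|D_\delta(U-\pe A)|$ is therefore at least $4c_0r_\eps$. The coefficients of $D_\delta$ have total modulus at most $4$, which proves the claim.
\end{proof}

\subsection{Approximation for all times}

\begin{thm}[Global approximation]\label{thm:global}
Let $\nu\in\R$ and $\gamma>3/4$, let $U$ solve~\eqref{e:SH}, and let $A_0$ be given. On an extension of the probability space there is a complex space-time white noise $\eta'$ on $[0,\infty)\times\R$, independent of $A_0$, such that the solution $A$ of~\eqref{e:GL} with noise $\eta'$ and $A(0)=A_0$ satisfies
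\[
\lim_{\eps\to0}\ \sup_{T\ge T_\eps}\E\Big|\frac{\|U-\pe A\|_{\gamma,[T,T+1]}}{\sqrt{\eps\log(1/\eps)}}-c_*\Big|=0 .
\]
Under Assumption~\ref{a:gen} one can take $T_\eps=T_1$. For arbitrary $U_0$ and $A_0$ one can take $T_\eps=C\log(1/\eps)$ with $C=C(\nu)$, and the convergence is uniform in $U_0$ and $A_0$.
\end{thm}

\begin{proof}
We first work under Assumption~\ref{a:gen}, with $\tA$ and $h$ as in~\eqref{e:dec}. Put
\[
\ell=\lceil\eps^{-2/3}\rceil,\qquad\tau=C_1\Lambda,\qquad M=\lfloor\ell/(4c_1\tau)\rfloor-1,
\]
where $C_1$ is so large that the bound in Lemma~\ref{lem:mix} is at most $\eps$ at time $\tau$. We construct $\eta'$ successively on the blocks $I_n=[n\tau,(n+1)\tau]$. In block $n$, all laws are conditional on everything constructed up to time $n\tau$, and all additional randomness is independent of $\eta$.

\emph{Step 1: Removing the drift.} Let $B_n=I_n\times[-\ell,\ell]$. Since $h$ is adapted, the law of $\eta+h\mathbf 1_{B_n}$ on $I_n\times\R$ has relative entropy at most $\E\int_{B_n}|h|^2$ with respect to white noise. This is the usual consequence of Girsanov's theorem, see~\cite{Le}. By Pinsker's inequality and a maximal coupling, there is a white noise $\eta^\flat$ on $I_n\times\R$ such that, after averaging over the past,
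\begin{equation}\label{e:fail}
\P(\eta^\flat\ne\eta+h\text{ on }B_n)\le C(\tau\ell)^{1/2}\eps\Lambda\le C\eps^{2/3}\Lambda^{3/2}.
\end{equation}

\emph{Step 2: Two kinds of blocks.} In an \emph{ordinary block} we set $\eta'=\eta^\flat$.

In a \emph{reset block} we use two solutions $\Phi$ and $\Phi'$ of~\eqref{e:GL} on $B_n$ with zero boundary values. Their initial conditions are obtained from $\tA(n\tau)$ and $A(n\tau)$, respectively, by the map $\phi\mapsto\phi\,(1-4\beta/|\phi|)_+$. This map changes $\phi$ by at most $4\beta$ and makes it vanish near $\pm\ell$. We drive $\Phi$ by $\eta^\flat$. By Lemma~\ref{lem:mix} we can couple the value of $\Phi'$ at time $(n+1)\tau$ so that it equals that of $\Phi$ with probability at least $1-\eps$. We then sample the white noise $\eta'$ on $I_n\times\R$ that drives $\Phi'$ from its conditional law given this value.

A block \emph{fails} if the event in~\eqref{e:fail} occurs, or if it is a reset block and the two final values differ. Let $n_0$ be uniform on $\{0,\dots,M-1\}$, chosen independently at time $0$. We declare block $n$ a reset block if $n\equiv n_0\pmod M$ or if block $n-1$ has failed. All other blocks are ordinary. In either case $\eta'$ is a white noise on $I_n\times\R$ conditionally on the past. Hence $\eta'$ is a white noise on $[0,\infty)\times\R$, independent of $A_0$.

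\emph{Step 3: Good blocks.} Call a block \emph{good} if it is ordinary and does not fail. For every $n$,
\begin{equation}\label{e:bad}
\P(\text{block $n$ is not good})\le M^{-1}+C\eps^{2/3}\Lambda^{3/2}\le C\eps^{2/3}\Lambda^{3/2}.
\end{equation}
Let block $n$ be good and let $m<n$ be the last reset block. Then $n-m\le M$. None of the blocks $m,\dots,n$ fails, since a failure is followed by a reset. In block $m$ we apply Lemma~\ref{lem:comp}(2) to the pairs $(\tA,\Phi)$ and $(A,\Phi')$. This gives $|A-\tA|\le8e^{c_1\tau}\beta$ at time $(m+1)\tau$. On $B_{m+1},\dots,B_n$ the amplitudes $A$ and $\tA$ have the same forcing, so the same lemma yields
\begin{equation}\label{e:good}
|A-\tA|\le8e^{c_1(M+1)\tau}\beta\le Ce^{-\ell/4}\qquad\text{on }I_n\times[-\ell/2,\ell/2].
\end{equation}
If there is no earlier reset block, then $n<M$, and~\eqref{e:good} follows from $A(0)=\tA(0)$.

\emph{Step 4: Conclusion.} Let $I=[T,T+1]$ with $T\ge T_1$. This interval is covered by two blocks. By Lemmas~\ref{lem:apriori} and~\ref{lem:res} and Remark~\ref{rem:chain}, the norms $\|A\|_{\gamma',I}$ and $\|\tA\|_{\gamma',I}$ are $\cO(1)$ for every $\gamma'>0$. Thus the region $|X|>\ell/2$ contributes $\cO(\ell^{\gamma'-\gamma})$ to $\|A-\tA\|_{\gamma,I}$. For $|X|\le\ell/2$ we use~\eqref{e:good} if both blocks are good, and otherwise~\eqref{e:bad} with H\"older's inequality. Together with~\eqref{e:dec} and Lemma~\ref{lem:init}, this gives
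\[
\sup_{T\ge T_1}\E\|U-\pe A-Y\|_{\gamma,[T,T+1]}\le C\eps^{\frac23\min\{1,\gamma\}-\kappa}.
\]
For $\gamma>3/4$ and small $\kappa$ the exponent exceeds $1/2$. Lemma~\ref{lem:sup} finishes the proof under Assumption~\ref{a:gen}.

For arbitrary initial conditions take $\eta'=\eta$ on $[0,1]$. By Lemma~\ref{lem:apriori}, $U(1)$ and $A(1)$ are $\cO(1)$ with constants independent of $U_0$ and $A_0$. Move the origin of time to $1$, construct $\tA$ from the initial value $e_{-1}U(1)$, and declare block $0$ a reset block. The argument then applies to all blocks $n\ge1$, and we can take $T_\eps=1+\tau$.
\end{proof}

\begin{cor}[Invariant measures]\label{cor:inv}
Let $\nu\in\R$ and $\gamma>3/4$. On continuous functions of polynomial growth, \eqref{e:GL} has a unique invariant probability measure $\mu$, and~\eqref{e:SH} has at least one. There are $c,C>0$ such that for small $\eps$ every invariant probability measure $\mu_\eps$ of~\eqref{e:SH} satisfies
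\[
c\,r_\eps\le\inf\E\|U-\pe A\|_{C^0_\gamma}\le C\,r_\eps ,
\]
where the infimum is over all couplings of $U\sim\mu_\eps$ and $A\sim\mu$.
\end{cor}

\begin{proof}
For fixed $\eps$, the laws of a solution at times $T\ge1$ are tight in $C^0_\gamma$, by Lemma~\ref{lem:apriori}, the bounds in Remark~\ref{rem:chain} and Kolmogorov's criterion. By~\eqref{e:form} and~\eqref{e:mono}, the solution map is Lipschitz in $L^2(\rho\d X)$. The Krylov--Bogolyubov argument gives existence.

Given two stationary solutions of~\eqref{e:GL}, couple them as in a reset block, with $\tau=C\log\ell$. At time $\tau$ they differ by at most $Ce^{-\ell/4}$ on $[-\ell/2,\ell/2]$, with probability tending to one as $\ell\to\infty$. This gives uniqueness. The two bounds are Theorems~\ref{thm:lower} and~\ref{thm:global} applied to stationary solutions.
\end{proof}

\begin{remark}
For $\nu<0$ the bound in Lemma~\ref{lem:comp}(1) is uniform in time. Under Assumption~\ref{a:gen}, Theorem~\ref{thm:global} then holds with $\eta'=\eta$, for every $\gamma>0$ and in every $L^p(\Omega)$. We do not know whether these three refinements hold for all $\nu$.
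\end{remark}

\section{Error estimates}\label{sec:res}

This section proves~\eqref{e:dec}. We write $K=K(T)=1+T^{-1/2}$.

\subsection{Initial conditions}

\begin{lemma}\label{lem:init}
Under Assumption~\ref{a:gen}, $\cE=\cO(\min\{1,\eps K\})$, and $\|\cE\|_{\gamma,I}=\cO(\eps^{1-\kappa})$ uniformly over intervals $I\subset[T_1,\infty)$ of fixed length. Under Assumption~\ref{a:mod}, $\cE=\cO(\sqrt\eps)$ and $\|\cE\|_{\gamma,[0,T_0]}=\cO(r_\eps)$.
\end{lemma}

\begin{proof}
The first part follows from~\eqref{e:exch} and Remark~\ref{rem:chain}. Under Assumption~\ref{a:mod} we have $|S_\eps(T)E|\le C\sqrt\eps$, so we may take $E=0$. Both $e_{-1}G_\eps$ and $g$ have integral one. Hence $\cE=e^{-T}\pe J$, where
\[
J(T,X)=\int_\R(e_{-1}G_\eps-g)(T,y)\,\Delta(y)\d y,\qquad\Delta(y)=A_0(X-y)-A_0(X).
\]
We claim that $\|J\|_p\le C\sqrt{p\eps}$. For $T\le\eps^2$ this follows from Lemma~\ref{lem:kernel}, because $\lambda\le\eps$. For $T\ge\eps^2$ write $e_{-1}G_\eps-g=e_{-1}\tilde G+e_{-2}g$. The first term contributes at most $C\sqrt p\,\eps T^{-1/4}$. A shift by $d=\pi\eps/2$ changes the sign of $e_{-2}$, so the second contributes at most
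\[
\frac12\int_\R\|g(T,y+d)\Delta(y+d)-g(T,y)\Delta(y)\|_p\d y\le C\sqrt p\,(\sqrt\eps+\eps T^{-1/4}).
\]
This proves the claim.

The increments of $\pe A_0$ have norm at most $C\sqrt{p/\eps}\,|X-X'|^{1/2}$. By Lemma~\ref{lem:kernel} and $\int G_\eps(t,y)\d y=e^{-t/\eps^2}$, we get $\|(S_\eps(t)-1)\pe A_0\|_p\le C\sqrt p\,\eps^{-2}t^{1/8}$ for $t\le1$. The same bound holds for $(S(t)-1)A_0$. By the semigroup property, the increments of $\cE$ have norm at most $C\sqrt p\,\eps^{-2}|z-z'|^{1/8}$. We conclude by Lemma~\ref{lem:chain} with exponent $\max\{p,\Lambda\}$, for which the factor $(D/r)^{16/\max\{p,\Lambda\}}$ is bounded.
\end{proof}

\subsection{Oscillatory integrals}

The corrector has size $\sqrt\eps$ pointwise, but only size $\eps$ on average. The next lemma shows that this gain survives multiplication by a function as rough as $A$. Its proof is the borderline case of the dyadic construction of Young's integral. No independence is assumed.

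\begin{lemma}\label{lem:young}
Let $y$ be a centred stationary Gaussian field on $\R$ with spectral density at most $C\min\{\eps^2,k^{-2}\}$. Let $f=\cO(1)$ have increments $\cO(K|X-X'|^{1/2})$ for $|X-X'|\le1$, where $K\ge1$. Then for $m\in\Z$ and all intervals $J$ of length at most one,
\[
\int_Jf\,e_m\,y\d X=\cO(K\eps\Lambda).
\]
\end{lemma}

\begin{proof}
We have $y=\cO(\sqrt\eps)$. By Plancherel's theorem and Gaussianity, $\int_{J'}e_my=\cO(\eps|J'|^{1/2})$ for every interval $J'$. Divide $J$ into $2^n$ equal parts, and let $f_n$ equal, on each part, the value of $f$ at its left endpoint. Then $\int_Jf_0e_my=\cO(\eps)$, and by H\"older's inequality
\[
\int_J(f_{n+1}-f_n)e_my=\cO(2^n\cdot K2^{-n/2}\cdot\eps2^{-n/2})=\cO(K\eps).
\]
We sum up to the first $n$ with $2^{-n}\le\eps$, which is of order $\Lambda$. For this $n$ we have $(f-f_n)y=\cO(K\eps)$ pointwise.
\end{proof}

\subsection{The residual}

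\begin{lemma}\label{lem:res}
Under Assumption~\ref{a:gen} or~\ref{a:mod} there are continuous adapted fields $\tA=\cO(1)$ and $h$ on $[0,\infty)\times\R$, of polynomial growth, such that $\tA$ solves~\eqref{e:GL} with forcing $\eta+h$ and $\tA(0)=A_0$, and~\eqref{e:dec} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: A first amplitude.} Define $a=Z+b$ with
\[
b(T)=S(T)A_0+\int_0^TS(T-s)\big[e_{-1}F(U(s))\big]\d s .
\]
By Lemma~\ref{lem:apriori}, $b=\cO(1)$ and $\partial_Xb=\cO(K)$. So every polynomial in $a$ and $\bar a$ satisfies, at each fixed time, the assumptions on $f$ in Lemma~\ref{lem:young}. By~\eqref{e:mild} and~\eqref{e:exch},
\begin{equation}\label{e:first}
U=\pe a+Y+\cE+R_1,\qquad R_1=\int_0^Te^{-(T-s)}\tilde G(T-s)*F(U(s))\d s=\cO(\eps).
\end{equation}
The residual of $a$ in~\eqref{e:GL} is $e_{-1}F(U)-F_0(a)=Q_1+Q_2$, where
\[
Q_1=e_{-1}F(\pe a+Y+R_1)-F_0(a),\qquad Q_2=e_{-1}\big(F(U)-F(U-\cE)\big).
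\]
Both terms are $\cO(1)$. By Lemma~\ref{lem:init}, $Q_2$ is $\cO(\eps K)$ under Assumption~\ref{a:gen} and $\cO(\vartheta)$ under Assumption~\ref{a:mod}.

\emph{Step 2: Averages of $Q_1$.} We show that
\begin{equation}\label{e:Q}
\int_JQ_1(T,X)\d X=\cO(K\eps\Lambda)\qquad\text{for }|J|\le1 .
\end{equation}
Since $Y^2$ and $R_1$ are $\cO(\eps)$, expanding the cubic gives
\[
Q_1=e_{-2}\overline{F_0(a)}-e_2a^3-e_{-4}\bar a^3+e_{-1}F'(\pe a)Y+\cO(\eps).
\]
The term containing $Y$ is a finite sum of terms covered by Lemmas~\ref{lem:Z} and~\ref{lem:young}. The first three terms have the form $e_mP(a)$, with $m\ne0$ and a polynomial $P$ in $a,\bar a$. Put $d=\pi\eps/|m|$ and $\delta_df=f(\cdot+d)-f$. A shift by $d$ changes the sign of $e_m$, so
\[
\int_Je_mP(a)=-\frac12\int_Je_m\,\delta_dP(a)+\cO(\eps).
\]
As $\delta_db=\cO(\min\{1,\eps K\})$ and $\delta_dZ=\cO(\sqrt\eps)$, Taylor's formula yields
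\[
\delta_dP(a)=\partial_aP(a)\,\delta_dZ+\partial_{\bar a}P(a)\,\overline{\delta_dZ}+\cO(\eps K).
\]
The spectral density of $\delta_dZ$ is at most $|e^{ikd}-1|^2/(2\alpha_0)\le C\min\{\eps^2,k^{-2}\}$. So Lemma~\ref{lem:young} applies again, and~\eqref{e:Q} follows.

\emph{Step 3: From the residual to a drift.} Put $\cN_j(T)=\int_0^TS(T-s)Q_j(s)\d s$. Integration by parts and~\eqref{e:Q} give
\[
(g(t)*Q_1(s))(X)=-\int_\R\partial_yg(t,y)\int_{X-y}^XQ_1(s,X')\d X'\d y=\cO\big(K(t)K(s)\eps\Lambda\big).
\]
The integral $\int_0^Te^{-(T-s)}K(T-s)K(s)\d s$ is bounded uniformly in $T$. Hence $\cN_1=\cO(\eps\Lambda)$, and clearly $\cN_2=\cO(\eps+\vartheta)$. Define
\[
\tA=a-\cN_1-\cN_2,\qquad h=F_0(a)-F_0(\tA),\qquad R=R_1+\pe(\cN_1+\cN_2).
\]
Then $\tA=\cO(1)$, $h=\cO(\eps\Lambda+\vartheta)$, and
\[
\tA(T)=S(T)A_0+\int_0^TS(T-s)\big[F_0(\tA)+h\big]\d s+Z(T).
\]
The identity in~\eqref{e:dec} is~\eqref{e:first}. The bound on $\|R\|_{\gamma,I}$ follows from Remark~\ref{rem:chain}, applied to each of the three terms of $R$. Continuity, adaptedness and polynomial growth are inherited from $U$, $A_0$ and $Z$.
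\end{proof}

\section{Gaussian estimates}\label{sec:gauss}

We use two standard facts about centred Gaussian families, see~\cite{AT}. If all variances are at most $v$, then the supremum deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2v)}$ (Borell--TIS). If $n$ variables have pairwise differences of variance at least $2v$, then their expected maximum is at least $(1-o(1))\sqrt{2v\log n}$ as $n\to\infty$ (Sudakov--Fernique).

\subsection{The supremum of the corrector}

\begin{lemma}\label{lem:sup}
We have $\|Y\|_{\gamma,[0,T_0]}=\cO(r_\eps)$. Uniformly in $T\ge T_1$ and $X\in\R$,
\[
\eps^{-1}\E Y(T,X)^2\to\sigma^2:=\frac{4+\log5}{16\pi}.
\]
Moreover $\|Y\|_{\gamma,I}/r_\eps\to\sqrt6\,\sigma=c_*$ in every $L^p(\Omega)$, uniformly over intervals $I\subset[T_1,\infty)$ of fixed positive length.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:Z} and Lemma~\ref{lem:chain} with exponent $\max\{p,\Lambda\}$.

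By~\eqref{e:dens}, the rescaled density $\eps^{-2}\int_0^Tm_\eps(t,\theta/\eps)^2\d t$ converges for almost every $\theta$ to
\[
s(\theta)=\frac{(4+\theta)^2}{8(2+\theta)^2((2+\theta)^2+4)}\quad(\theta>-1),\qquad s(\theta)=\frac1{8\theta^2}\quad(\theta<-1).
\]
It is increasing in $T$ and dominated by $C\min\{1,\theta^{-2}\}$. So it converges in $L^1(\R)$, uniformly in $T\ge T_1$. With $v=2+\theta$, the limit of $\eps^{-1}\E Y^2$ is
\[
\frac1\pi\int_\R s\d\theta=\frac1{8\pi}\Big[1+\int_1^\infty\Big(\frac1{v^2}+\frac4{v(v^2+4)}\Big)\d v\Big]=\frac{2+\frac12\log5}{8\pi}=\sigma^2 .
\]

By concentration, $\|Y\|_{\gamma,I}$ differs from its mean by $\cO(\sqrt\eps)$. It therefore suffices to prove an upper bound in probability and a lower bound for the mean.

For the upper bound divide $I\times\R$ into cells of size $\eps^2\times\eps$. On each cell $\E\sup|Y|\le C\sqrt\eps$, by Lemma~\ref{lem:Z} and Lemma~\ref{lem:chain} applied in the variables $(t,x)$. There are at most $C\eps^{-3}$ cells per unit length. Thus
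\[
\P\big(\|Y\|_{\gamma,I}>C\sqrt\eps+c\,r_\eps\big)\le C\eps^{-3}\sum_{j\ge0}\exp\Big(-\frac{c^2\Lambda(1+j^2)^\gamma}{2\sigma^2+o(1)}\Big),
\]
which tends to zero if $c^2>6\sigma^2$.

For the lower bound take a grid with spacings $L\eps^2$ and $L\eps$ in $I\times[0,\delta]$. It has $n$ points with $\log n\sim3\Lambda$. We claim that the covariance of $Y$ at two distinct grid points is at most $(\varrho(L)+o(1))\eps$, where $\varrho(L)\to0$ as $L\to\infty$. At equal times this follows from~\eqref{e:cov}, the $L^1$-convergence above and the Riemann--Lebesgue lemma. At different times, \eqref{e:cov} and the Cauchy--Schwarz inequality bound the covariance by
\[
C\sqrt\eps\Big(\int_\R\int_{L\eps^2}^\infty m_\eps^2\d t\d k\Big)^{1/2}\le C\eps\Big(\int_\R\min\{1,\theta^{-2}e^{-2L\theta^2}\}\d\theta\Big)^{1/2},
\]
which proves the claim. By Sudakov--Fernique,
\[
\liminf_{\eps\to0}\ r_\eps^{-1}\,\E\|Y\|_{\gamma,I}\ge(1+\delta^2)^{-\gamma/2}\sqrt{6(\sigma^2-\varrho(L))}.
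\]
Now let $L\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Second differences}

\begin{lemma}\label{lem:rough}
There are $\delta,c_0>0$ and grids in $[0,\frac12]$ with at most $\eps^{-1}$ points such that, for $D_\delta$ from~\eqref{e:diff} and fixed $T>0$, the maxima over the grid satisfy
\[
\max|D_\delta\pe Z(T)|\ge6c_0r_\eps,\qquad\max|D_\delta Z_\eps(T)|\le c_0r_\eps,
\]
each with probability tending to one.
\end{lemma}

\begin{proof}
The operator $D_\delta$ multiplies the mode with wave-number $(1+\theta)/\eps$ by
\[
d(\theta)=2\cos(\delta(1+\theta))-2\cos\delta,\qquad|d(\theta)|\le\min\{4,\delta^2|\theta(2+\theta)|\}.
\]
For $\delta\le\frac12$ we deduce
\[
\E|D_\delta Z_\eps|^2\le\frac\eps{2\pi}\int_{-1}^\infty\frac{d(\theta)^2}{\theta^2(2+\theta)^2}\d\theta\le C\delta^3\eps .
\]
By a union bound, the second maximum is at most $C\delta^{3/2}r_\eps$ with probability tending to one.

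For $D_\delta\pe Z$ the rescaled spectral density converges in $L^1$ to $d(\theta)^2/(8\theta^2)$. Since $|d|\ge c$ on $[1/\delta,2/\delta]$, the variance is at least $c\delta\eps$ for small $\eps$. By the Riemann--Lebesgue lemma, the correlations on a grid of spacing $L\eps$ are at most $\frac12$ if $L=L(\delta)$ is large and $\eps$ is small. By Sudakov--Fernique and concentration, the first maximum is at least $c\delta^{1/2}r_\eps$ with probability tending to one. The constants $c$ and $C$ do not depend on $\delta$, so it remains to fix $\delta$ small enough.
\end{proof}

\section{Mixing estimates}\label{sec:mix}

In this section $\ell\in\N$, and all constants depend only on $\nu$. Our aim is the following bound.

\begin{lemma}\label{lem:mix}
Let $\Phi$ and $\Phi'$ solve~\eqref{e:GL} on $(-\ell,\ell)$ with zero boundary values and arbitrary deterministic continuous initial conditions vanishing at $\pm\ell$. For $T\ge2$, the laws of $\Phi(T)$ and $\Phi'(T)$ are at total variation distance at most $C\sqrt\ell\,e^{-cT}$.
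\end{lemma}

We work on the lattice $N^{-1}\Z\cap(-\ell,\ell)$, $N\ge2$, with constants independent of $N$. Fields take values in $\mathbb C=\R^2$ and vanish at $\pm\ell$. We write $\int$ for $N^{-1}\sum$ over the lattice, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the corresponding scalar product and norm. Gradients, covariance operators and the standard Brownian motion $B$ refer to this scalar product. With the discrete derivative $\nabla_N$ and Laplacian $\Delta_N$, the finite difference approximation of~\eqref{e:GL} is
\begin{equation}\label{e:latt}
\mathrm d\phi=-\tfrac14\nabla H(\phi)\d T+2^{-1/2}\d B,\qquad H(\phi)=\int8|\nabla_N\phi|^2-2\nu|\phi|^2+3|\phi|^4 .
\end{equation}
Its reversible measure is $\mu_{0,0}$, where for $t\ge0$ and a lattice field $\theta$ we define the probability measure
\[
\mu_{t,\theta}(\mathrm d\phi)\propto\exp\big(-H(\phi)-\tfrac t2\|\phi\|^2+\langle\theta,\phi\rangle\big)\d\phi .
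\]

\subsection{Covariance in an arbitrary external field}

We remove the field $\theta$ by duplicating variables, a classical device from the theory of correlation inequalities (see for example~\cite{Leb}). The weighted norm in the last step is taken from the proof of Harris' theorem by Hairer \& Mattingly~\cite{HM}.

\begin{lemma}\label{lem:cov}
The covariance operator of $\mu_{t,\theta}$ has norm at most $\Gamma=\Gamma(\nu)$, for all $t\ge0$, $\theta$, $N$ and $\ell$.
\end{lemma}

\begin{proof}
Write two independent samples as $\chi+\psi$ and $\chi-\psi$. The covariance of $\mu_{t,\theta}$ is $2\E\,\psi\otimes\psi$. Given $\chi$, the field $\psi$ has density proportional to
\begin{equation}\label{e:dup}
\exp\Big(-\int16|\nabla_N\psi|^2+\psi\cdot q\psi+V(\psi)\Big),\qquad V(\psi)=6|\psi|^4-4\nu|\psi|^2,
\end{equation}
where $q=t+12|\chi|^2+24\chi\otimes\chi$ is a non-negative $2\times2$ matrix at each site. This law is even and defines a Markov chain in $X$. By Schur's test it suffices to prove, uniformly in $q\ge0$, that under~\eqref{e:dup}
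\begin{equation}\label{e:decay}
|\E\,\psi(X)\otimes\psi(X')|\le Ce^{-c|X-X'|}.
\end{equation}

\emph{Step 1: Moments.} Condition on $\psi(X_0)=u$. To the right of $X_0$, the conditional law is invariant for
\[
\mathrm d\psi=(32\Delta_N\psi-2q\psi-\nabla V(\psi))\d s+\sqrt2\d B
\]
with boundary values $u$ and $0$. Let $\zeta$ solve the same equation with the same $B$, with $|\zeta|^2$ in place of $V$ and with zero boundary values. By time averaging we may take $(\psi,\zeta)$ jointly stationary. The field $\zeta$ is centred Gaussian with covariance at most $(2-32\Delta_N)^{-1}$, so $\E|\zeta(X)|^4\le C$. For $w=\psi-\zeta$ we use $2w\cdot\Delta_Nw\le\Delta_N|w|^2$, $q\ge0$ and the quartic growth of $V$ to get
\[
\partial_s|w|^2\le32\big(\Delta_N|w|^2-7|w|^2\big)+C(1+|\zeta|^4).
\]
Thus $m=\E|w|^2$ satisfies $7m-\Delta_Nm\le C$, with boundary values $|u|^2$ and $0$. Since $\Delta_N8^{-X}\le7\cdot8^{-X}$, the discrete maximum principle gives
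\begin{equation}\label{e:mom}
\E\big[|\psi(X)|^2\,\big|\,\psi(X_0)=u\big]\le2\cdot8^{-(X-X_0)}|u|^2+C_0^2,\qquad X\ge X_0 .
\end{equation}
The choice $X_0=-\ell$, $u=0$ gives $\E|\psi(X)|^2\le C_0^2$. For interior sites $X$ and $X+1$, let $p(u,v)$ be the transition density from $\psi(X)=u$ to $\psi(X+1)=v$. Then~\eqref{e:mom} implies
\begin{equation}\label{e:drift}
\int_{\R^2}|v|\,p(u,v)\d v\le\tfrac12|u|+C_0 .
\end{equation}

\emph{Step 2: Changing the sign.} Let $R=4C_0$. We claim that
\begin{equation}\label{e:flip}
C^{-1}\le p(u,-v)/p(u,v)\le C\qquad\text{for }|u|,|v|\le R .
\end{equation}
We have $p(u,v)\propto\cK(u,v)\Theta(v)$. Here $\cK$ is the integral of the weight~\eqref{e:dup} over the sites strictly between $X$ and $X+1$, and $\Theta$ accounts for the sites from $X+1$ on. As $\Theta$ is even, only $\cK$ matters.

Let $\mathcal B$ be the symmetric bilinear form associated with the first two terms of the exponent on this interval. Let $\psi_{u,v}$ minimise $\mathcal B(\psi,\psi)$ with boundary values $u,v$. Completing the square gives
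\[
\cK(u,v)=c_q\,e^{-\mathcal B(\psi_{u,v},\psi_{u,v})}\,\E\exp\Big(-\int V(\psi_{u,v}+\zeta_0)\Big),
\]
where $c_q$ does not depend on $u,v$, and $\zeta_0$ is a centred Gaussian bridge. Its covariance is at most the one for $q=0$, so it has bounded moments. From $16\Delta_N\psi_{u,v}=q\psi_{u,v}$ we see that $|\psi_{u,v}|$ is convex. In particular $|\psi_{u,v}|\le R$. The expectation is therefore bounded below by Jensen's inequality, and it is bounded above because $V$ is bounded below.

It remains to compare the exponents. By linearity, $\psi_{u,\pm v}=\psi_{u,0}\pm\psi_{0,v}$. Summation by parts and convexity of $|\psi_{u,0}|$ give
\[
|\mathcal B(\psi_{u,0},\psi_{0,v})|=16N\big|\psi_{u,0}(X+1-\tfrac1N)\cdot v\big|\le16|u||v| .
\]
This proves~\eqref{e:flip}.

\emph{Step 3: Contraction on odd functions.} If $f$ is odd, then $Pf(u)=\int_{\R^2}f(v)p(u,v)\d v$ is odd, and symmetrisation in $v$ gives
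\[
Pf(u)=\int_{\R^2}f(v)\,\omega(u,v)\,p(u,v)\d v,\qquad\omega(u,v)=\frac{p(u,v)-p(u,-v)}{p(u,v)+p(u,-v)} .
\]
We always have $|\omega|\le1$. By~\eqref{e:flip} there is $\delta>0$ with $|\omega|\le1-\delta$ for $|u|,|v|\le R$. Put $b=\delta/(8R)$ and suppose that $|f(v)|\le1+b|v|$ for all $v$.

If $|u|\ge R$, then~\eqref{e:drift} gives $|Pf(u)|\le1+\frac34b|u|$. If $|u|\le R$, then~\eqref{e:drift} shows that $\{|v|\le R\}$ has probability at least $\frac14$, and so $|Pf(u)|\le1-\delta/4+bR=1-\delta/8$. Hence $P$ contracts the norm $\sup_v|f(v)|/(1+b|v|)$ on odd functions, by a factor $e^{-c}<1$ that depends only on $\nu$.

For $X\le X'$ let $n=\lfloor X'-X\rfloor$. The function $v\mapsto\E[\psi(X')\,|\,\psi(X+n)=v]$ is odd and bounded by $C(1+|v|)$, by~\eqref{e:mom}. After $n$ contractions we obtain
\[
\big|\E[\psi(X')\,|\,\psi(X)=u]\big|\le Ce^{-cn}(1+|u|).
\]
Together with $\E|\psi(X)|^2\le C_0^2$, this proves~\eqref{e:decay}.
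\end{proof}

\subsection{The log-Sobolev inequality}

The passage from Lemma~\ref{lem:cov} to a log-Sobolev inequality is a known criterion. See Chen \& Eldan~\cite{CE} and, in terms of the Polchinski equation, Bauerschmidt, Bodineau \& Dagallier~\cite{BBD}. We recall the short argument.

\begin{lemma}\label{lem:LSI}
Uniformly in $N$ and $\ell$, we have $\Ent_{\mu_{0,0}}(f^2)\le C\mu_{0,0}(\|\nabla f\|^2)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is smooth, bounded and bounded away from zero. Let $\phi\sim\mu_{0,0}$ be independent of $B$, and put $\theta_t=t\phi+B_t$. The law of $\phi$ given $(\theta_s)_{s\le t}$ is $\mu_t:=\mu_{t,\theta_t}$. The martingale $M_t=\mu_t(f^2)$ has quadratic variation $\|\Cov_{\mu_t}(f^2,\phi)\|^2\d t$. By It\^o's formula,
\[
\frac{\mathrm d}{\mathrm dt}\E\Ent_{\mu_t}(f^2)=-\frac{\mathrm d}{\mathrm dt}\E M_t\log M_t=-\frac12\E\frac{\|\Cov_{\mu_t}(f^2,\phi)\|^2}{M_t}.
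\]
By Lemma~\ref{lem:cov}, the Hessian of the logarithmic Laplace transform of $\mu_t$ is everywhere at most $\Gamma$. The entropy inequality then gives $\|\Cov_{\mu_t}(f^2,\phi)\|^2\le2\Gamma M_t\Ent_{\mu_t}(f^2)$. Consequently
\[
\Ent_{\mu_{0,0}}(f^2)\le e^{\Gamma t}\,\E\Ent_{\mu_t}(f^2).
\]
For $t=4|\nu|+1$ the potential of $\mu_t$ has Hessian at least $1$. The Bakry--\'Emery criterion gives $\Ent_{\mu_t}(f^2)\le2\mu_t(\|\nabla f\|^2)$, and we conclude since $\E\mu_t=\mu_{0,0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $\phi$ solve~\eqref{e:latt} with any initial condition. Let $w$ be its difference from a stationary solution driven by the same noise. By~\eqref{e:mono},
\[
\frac{\mathrm d}{\mathrm dT}\|w\|^2\le2\nu\|w\|^2-\frac3{4\ell}\|w\|^4,
\]
so $\|w(1)\|^2\le C\ell$. The law of $\phi(1)$ is thus within quadratic Wasserstein distance $C\sqrt\ell$ of $\mu_{0,0}$.

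We now use a result of Bobkov, Gentil \& Ledoux~\cite[Section~4]{BGL}. For a Langevin dynamics whose potential has Hessian at least $-k$, the relative entropy with respect to equilibrium after a fixed time is at most a constant times the squared initial Wasserstein distance. The constant depends only on $k$ and on that time. The Hessian of $H$ is at least $-4|\nu|$, so the relative entropy of the law of $\phi(2)$ is at most $C\ell$.

By Lemma~\ref{lem:LSI}, this entropy then decays exponentially, at a rate independent of $N$ and $\ell$. Pinsker's inequality and the triangle inequality give the claimed bound for two solutions of~\eqref{e:latt}.

For a globally Lipschitz drift, the interpolated finite difference approximations converge in law, uniformly on bounded time intervals, to the solution of the Dirichlet problem as $N\to\infty$, see~\cite{Fu,Gy}. Since $\Phi$ and $\Phi'$ do not explode, truncating the cubic outside a large ball extends this to~\eqref{e:GL}. The total variation distance is lower semicontinuous under weak convergence, so the bound passes to the limit.
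\end{proof}

\end{document}
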